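# Czabarka's conjecture for large ground sets, and sharp intersection theorems in the partition lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two set partitions intersect if some pair of points lies in one block of each. Czabarka conjectured that, for $N\le 2b-1$, an intersecting family of partitions of $[N]$ into $b$ blocks has at most $S(N-1,b)$ members. We prove this, with uniqueness, for all but finitely many pairs $(N,b)$. For large $N$ we also determine the extremal families whenever $b\ge\sqrt N\log^4N$, prove the Hilton–Milner theorem in its sharp range, and determine for every $t$ exactly when stars are the largest $t$-intersecting families. The method also gives an Erdős–Ko–Rado theorem for the copies of any $N$-vertex graph of maximum degree at most $\sqrt N/\log^3N$.

## 1. Introduction

Identify a partition of $[N]$ with the graph that joins two points when they lie in the same block. Refinement $A\le B$ is then containment of graphs, and the meet $A\wedge B$ is their intersection. The rank $\operatorname{rk}A$ is $N$ minus the number of blocks. A partition of a subset is viewed as a partition of $[N]$ by adding singletons.

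Let $\mathcal P$ be the set of partitions of $[N]$ into $b$ blocks, and let $k=N-b$ be their rank. Two partitions *$t$-intersect* if their meet has rank at least $t$. Otherwise they *conflict*. A family is *$t$-intersecting* if any two members, possibly equal, $t$-intersect. For $t=1$ we say *intersecting*.

Write $\mathcal A[X]=\{A\in\mathcal A:A\ge X\}$. If $\operatorname{rk}X=i$, then $\mathcal P[X]$ is an *$i$-star*. Its size is the Stirling number
$$E_i:=S(N-i,b),$$
which is zero for $i>k$.

### Previous results

Czabarka's conjecture, published by Erdős and Székely [6], states that an intersecting family in $\mathcal P$ has size at most $E_1$ if $N\le2b-1$, that is, if $N\ge2k+1$. They observed that this fails for $N=2b$.

For partitions with prescribed, bounded block sizes, Erdős–Ko–Rado theorems were proved by Meagher, Shirazi and Stevens [13] and by Kupavskii [9]. For $\mathcal P$ itself, the best results are due to Cao, Liao and Zhang [2]. They proved:

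- Czabarka's conjecture for $N\ge8k$;
- optimality of $t$-stars for $b\ge2(t+2)^{2t}(2t)!\,\big(\binom{k+1}2+1\big)$;
- a Hilton–Milner theorem for $b$ at least a constant times $k^6$.

They asked for the true thresholds in the last two results [2, Problems 6.3 and 6.4].

### New results

Throughout, $N_0$ is a sufficiently large absolute constant.

**Theorem 1.** *Let $N\ge N_0$ and $\sqrt N\log^4N\le b<N$. Let $\mathcal U$ consist of the members of $\mathcal P$ having a block of size greater than $b$. The largest intersecting families in $\mathcal P$ are exactly the families $\mathcal P[a]\cup\mathcal U$, where $a$ is an edge.*

If $N\le2b-1$, then $\mathcal U$ is empty. So **Czabarka's conjecture holds in its full range for $N\ge N_0$, and only stars are extremal**. We do not compute $N_0$, and we do not settle the finitely many remaining cases. If $b<\sqrt N$, then $\mathcal U=\mathcal P$, so the hypothesis on $b$ is within a polylogarithmic factor of the point where the problem becomes trivial.

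Next take an edge $a=uv$ and a $k$-set $Y$ disjoint from it. Let $C_u$ and $C_v$ be the cliques on $Y\cup\{u\}$ and $Y\cup\{v\}$. Following [2], let $\mathcal M$ consist of $C_u$, $C_v$ and all members of $\mathcal P[a]$ that intersect $C_u$.

**Theorem 2.** *Let $k\ge2$ and $N\ge\max(2k+1,N_0)$. The largest intersecting families in $\mathcal P$ with no common edge are exactly the copies of $\mathcal M$.*

This fails at $N=2k$, where $\mathcal P[a]\cup\mathcal U$ is larger.

For general $t$, new extremal families appear. For $c\ge1$ and $|W|=t+c^2$, put
$$\mathcal F_c(W)=\{A\in\mathcal P:\text{ at most }c\text{ blocks of }A\text{ meet }W\}.$$
Two members together cut $W$ into at most $c^2$ pieces, so $\mathcal F_c$ is $t$-intersecting. Note that $\mathcal F_1$ is a $t$-star. Let $M=\max_c|\mathcal F_c|$.

**Theorem 3.** *Fix $C>0$. Let $N\to\infty$ with $b\ge\sqrt N\log^4N$ and $1\le t\le\min(k,C\log N)$. Every $t$-intersecting $\mathcal A\subseteq\mathcal P$ has size at most $(1+o(1))M$. If $|\mathcal A|\ge(1-o(1))M$, then all but $o(M)$ of its members lie in one $t$-star or in one family $\mathcal F_c(W)$.*

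When $b$ and $k$ are both of order $N$, we have $|\mathcal F_c|=\Theta(c^tN^{c-c^2}E_t)$ for fixed $c$. Thus each $c$ is optimal in some range of $t/\log N$.

For the exact result, let $|W|=t+4$, and let $Y_{xy}$ have blocks $\{x\}$, $\{y\}$ and $W\setminus\{x,y\}$. Fix $w\in W$ and put
$$\mathcal H=\mathcal F_2(W)\cup\bigcup_{x\in W\setminus\{w\}}\mathcal P[Y_{wx}].$$
Two members cut $W$ into at most four pieces, so $\mathcal H$ is $t$-intersecting. Sorting members by their restriction to $W$ gives
$$|\mathcal H|=(t+3)(E_{t+1}-3E_{t+2}+2E_{t+3})+(2^{t+3}-1)(E_{t+2}-E_{t+3})+E_{t+3}.\tag{1}$$

**Theorem 4.** *Let $N\ge N_0$, $1\le t\le k-2$, $b\ge k-t+2$ and $t\le6\log_2b$. Every largest $t$-intersecting family in $\mathcal P$ is a $t$-star or a copy of $\mathcal H$.*

This yields the exact threshold, with no logarithmic restriction on $t$.

**Corollary 5.** *Let $N\ge N_0$, $b\ge2$, $t\ge1$ and $d=k-t\ge2$. The $t$-stars are largest $t$-intersecting families if and only if $b\ge d+2$ and $|\mathcal H|\le E_t$. They are the only largest families if and only if, in addition, $|\mathcal H|<E_t$.*

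*For $k\ge N_0$, let $b_0(k,t)$ be least such that only $t$-stars are largest for all $b\ge b_0(k,t)$. Then*
$$b_0(k,t)=k-t+2\quad\text{if }t\le2\log_2k-5,$$
*and in general $b_0(k,t)=\Theta\big(d+2^{t/4}\sqrt d\,\big)$, with absolute implied constants.*

The case $d=1$ is solved for all parameters in Proposition 17. Our last theorem concerns arbitrary graphs.

**Theorem 6.** *Let $N\ge N_0$, and let $G$ be a graph on $[N]$ with at least one edge and maximum degree at most $\sqrt N/\log^3N$. Every largest family of pairwise edge-intersecting copies of $G$ in $K_N$ consists of all copies containing a fixed edge.*

The degree bound is optimal up to the logarithmic factor. Indeed, if $G$ is a union of $\lceil\sqrt N\rceil-1$ nearly equal disjoint cliques, then any two copies intersect. Earlier results cover matchings [8, 12], unions of cliques of bounded size [9, 13], and graphs of bounded size [5]. For large $N$, Theorem 6 proves the Meagher–Moura conjecture [12] on partially 2-intersecting partitions into $b$ blocks of size $s$ whenever $b\ge s\log^6N$.

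### Method

We use the spread approximation and peeling framework of Kupavskii and Zakharov [10], with three additional ingredients.

1. We apply the spread lemma to embeddings rather than edge sets, and couple the resulting random sets by graph packing.
2. We deduce small-set expansion for edge-disjointness from the log-Sobolev inequality for random transpositions.
3. We show that a partition conflicting with one member of a star conflicts with enough of them to make an exchange profitable.

The third ingredient gives the sharp thresholds.

## 2. Sparse graphs

Assume that $N$ is large. Logarithms are natural unless indicated. Put
$$\ell=\lfloor N^{1/100}\rfloor,\qquad L=\sqrt N/\log^3N,\qquad Q=\exp(\log^3N).$$
A graph on $[N]$ is *light* if its maximum degree is at most $L$. Let $\Gamma_Z$ be the group of permutations fixing $Z$ pointwise. We use the standard bound $(n)_j:=n(n-1)\cdots(n-j+1)\ge(n/e)^j$ for $j\le n$, and two known theorems.

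**Spread lemma** [1, 7]. There is an absolute constant $K_0$ with the following property. Let $\mathcal F$ be a nonempty family of subsets of a finite set, each of size at most $N$. Suppose it is *$r$-spread*, meaning that every set $S$ lies in at most $r^{-|S|}|\mathcal F|$ members. If $K_0\log N/r\le\rho\le1$, then a random set including each element independently with probability $\rho$ contains a member of $\mathcal F$ with probability at least $0.9$.

**Log-Sobolev inequality** [4, 11], applied to indicator functions. There is an absolute $c_0>0$ such that, for $U\subseteq S_n$ of density $\delta>0$ and a uniform transposition $\tau$,
$$\mathbb E\,|\tau U\setminus U|\ge c_0\frac{\log(1/\delta)}{n\log n}\,|U|.\tag{2}$$
By pulling back to the group, (2) holds in every transitive $S_n$-set.

The first lemma is the argument of Sauer and Spencer [14], with some vertices held fixed.

**Lemma 7.** *Let $G,G'$ be graphs on $V$ of maximum degree at most $\Delta$, and suppose $|V\setminus Z|>4\Delta^2+1$. There is a permutation $\pi$ of $V$, fixing $Z$ pointwise, such that all common edges of $G$ and $\pi G'$ lie inside $Z$.*

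*Proof.* Choose $\pi$ to minimize the number of common edges. Suppose a common edge has an endpoint $u\notin Z$. Some $v\notin Z$ has distance greater than two from $u$ in $G\cup\pi G'$. After swapping $u$ and $v$ in $\pi G'$, no common edge meets $u$ or $v$, and all other edges are unchanged. This contradicts minimality. ∎

**Lemma 8.** *For every family $\mathcal A$ of light graphs there is a family of graphs, called kernels, with the following properties.*

1. *Each kernel is induced by a member of $\mathcal A$ on at most $\ell$ vertices.*
2. *In each isomorphism class $\mathcal O$, at most $e^{-\ell}|\mathcal O|$ members of $\mathcal A$ contain no kernel.*
3. *For any kernels $X,X'$, possibly equal, there are $A,A'\in\mathcal A$ with $A\cap A'=X\cap X'$.*

*Proof.* Treat each isomorphism class separately, with a representative $G$. Let $\mathcal F$ be the set of bijections $f:[N]\to V(G)$ with $f^{-1}G\in\mathcal A$, viewed as subsets of $[N]\times V(G)$. Put $r=N/e^2$.

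While $|\mathcal F|>e^{-\ell}N!$, choose an inclusion-maximal set $\phi$ contained in at least $r^{-|\phi|}|\mathcal F|$ members. It is a partial injection, with domain $U$ say. We have
$$e^{-\ell}N!<|\mathcal F|\le r^{|U|}(N-|U|)!\le e^{-|U|}N!,$$
so $|U|<\ell$. By maximality, $\{f\setminus\phi:\phi\subseteq f\in\mathcal F\}$ is $r$-spread. Declare $X=\phi^{-1}G$ a kernel, and delete the extensions of $\phi$ from $\mathcal F$. Every copy of $G$ arises from the same number of bijections, so properties 1 and 2 hold when the process stops.

For property 3, associate random lists with the kernel $X$. For $u\in U$, let $\Lambda(u)=\{\phi(u)\}$. For $u\notin U$, include each vertex of $G$ in $\Lambda(u)$ independently with probability $\rho=K_1\log N/N$, where $K_1$ is a large constant. Let $G_\Lambda$ join distinct $u,v$ whenever an edge of $G$ joins $\Lambda(u)$ to $\Lambda(v)$.

Call $\Lambda$ *rich* if some $A\in\mathcal A$ satisfies $X\subseteq A\subseteq G_\Lambda$. By the spread lemma, this has probability at least $0.9$.

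Define $U'$, $\Lambda'$ and $G'_{\Lambda'}$ in the same way for $X'$, independently, and let $Z=U\cup U'$. By Chernoff's bound, with probability $1-o(1)$ every list has size $O(\log N)$ and every vertex occurs in $O(\log N)$ lists. Both list graphs then have maximum degree $O(L\log^2N)=o(\sqrt N)$.

A pair not contained in $U$ is an edge of $G_\Lambda$ with probability at most $NL\rho^2=o(\ell^{-2})$. Hence, with probability $1-o(1)$, the list graphs induce exactly $X$ and $X'$ on $Z$.

When these events hold, Lemma 7 gives $\pi\in\Gamma_Z$ with
$$G_\Lambda\cap\pi G'_{\Lambda'}=X\cap X'.$$
Otherwise let $\pi$ be the identity. Take an independent uniform $g\in\Gamma_Z$. Given the lists, each of $g$ and $g\pi$ is uniform. Therefore $g\Lambda$ has the law of $\Lambda$, and $g\pi\Lambda'$ has the law of $\Lambda'$. With probability at least $0.8-o(1)$, both are rich and their graphs intersect in exactly $X\cap X'$. The graphs $A,A'$ witnessing richness prove property 3. ∎

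**Lemma 9.** *Let $|Z|\le\ell$, and let $\mathcal O,\mathcal O'$ be $\Gamma_Z$-orbits of light graphs. Let $\mathcal B\subseteq\mathcal O$ have density $\delta$. Let $\mathcal N$ consist of those $A\in\mathcal O'$ for which some $B\in\mathcal B$ satisfies $A\cap B\subseteq\binom Z2$. Then $\mathcal N$ has density at least $\theta:=\min(Q\delta,e^{-\ell/2})$ in $\mathcal O'$.*

*Proof.* Assume $\delta>0$. Take $m=\lceil N/\sqrt\ell\,\rceil$ independent uniform transpositions $\tau_1,\dots,\tau_m\in\Gamma_Z$, generating a subgroup $\Sigma$. Set $U_0=\mathcal B$ and $U_i=U_{i-1}\cup\tau_iU_{i-1}$. Stop at time $m$, or earlier if the density reaches $2\theta$.

By (2) and the inequality $\log_2(1+x)\ge x$ on $[0,1]$, each step before stopping increases $\log_2|U_i|$ by at least $c_0\ell/(3N\log N)$ in conditional expectation. The total increase is at most $\log_2(4Q)$. The expected stopping time is therefore $O(N\log^4N/\ell)=o(m)$. Thus $\Sigma\mathcal B$ has density at least $2\theta$ with probability $1-o(1)$.

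The graph formed by the transpositions contains a tree with 300 edges with probability $O(N(m/N)^{300})=o(1)$. So, with probability $1-o(1)$, all orbits of $\Sigma$ on $[N]$ have size at most 300. In that case, for every $B\in\mathcal O$, the graph $B^\Sigma=\bigcup_{g\in\Sigma}gB$ has maximum degree at most $300^2L$.

Choose $B\in\mathcal O$ uniformly and independently of $\Sigma$. If the orbits of $\Sigma$ have size at most 300, choose $A$ uniformly among the members of $\mathcal O'$ with $A\cap B^\Sigma\subseteq\binom Z2$. Such members exist by Lemma 7. Otherwise choose $A$ uniformly in $\mathcal O'$.

This construction is $\Gamma_Z$-invariant, so $A$ is uniform in $\mathcal O'$. If the orbits are small and $B\in\Sigma\mathcal B$, then $A\in\mathcal N$. This event has probability at least $(1-o(1))2\theta\ge\theta$. ∎

**Proof of Theorem 6.** Let $\mathcal O$ be the set of copies of $G$, and let $p\ge N^{-2}$ be the proportion containing a given edge. Suppose $\mathcal A$ is intersecting and $|\mathcal A|\ge p|\mathcal O|$. By Lemma 8 its kernels pairwise intersect, and there is at least one kernel $X$.

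Suppose the kernels have no common edge. For each $a\in X$, choose a kernel $X_a$ missing $a$. Every graph containing a kernel contains some $a\in X$ and some $a'\in X_a$. By symmetry in an endpoint of $a'$ outside $a$, the proportion of copies containing both edges is at most $pL/(N-3)$. Hence
$$|\mathcal A|/|\mathcal O|\le\ell^4pL/(N-3)+e^{-\ell}<p,$$
a contradiction.

So the kernels share an edge $a$, and $\mathcal B=\mathcal A\setminus\mathcal O[a]$ has density $\delta\le e^{-\ell}$. Suppose $\delta>0$. Some $\Gamma_a$-orbit contains $\mathcal B$ with density at least $\delta$. Apply Lemma 9 to this orbit and to each orbit in $\mathcal O[a]$. It shows that $\mathcal A$ omits at least
$$p\min(Q\delta,e^{-\ell/2})|\mathcal O|>|\mathcal B|$$
members of $\mathcal O[a]$, again a contradiction. Thus $\mathcal A=\mathcal O[a]$. ∎

## 3. An exchange theorem for partitions

For $0\le i<k$,
$$N^{-2}\le\frac{k-i}{\binom{N-i}2}\le\frac{E_{i+1}}{E_i}\le\min\left\{\frac1b,\ \frac{2(k-i)}{(N-i)b}\right\}.\tag{3}$$
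For the lower bound, count edges in the $b$-block partitions of $N-i$ points: each has at least $k-i$ edges. The bound $1/b$ follows from the Stirling recurrence. For the last bound, count points in nonsingleton blocks, as in [2]. There are $(N-i)bE_{i+1}$ in total, and at most $2(k-i)$ in each partition.

**In Sections 3–5 we assume $b\ge\sqrt N\log^4N$.** Call a block *big* if its size exceeds $L$. Let $h(B)$ be the number of points in big blocks of $B$.

**Lemma 10.** *For $h>0$, at most $(4e/\log N)^hE_0$ members of $\mathcal P$ have $h(B)=h$. In particular, at most $e^{-L}E_0$ members have a big block.*

*Proof.* There are at most $2^h$ choices for the sizes $s_1,\dots,s_j$ of the big blocks. Each choice accounts for at most
$$E_{h-j}\prod_i\binom N{s_i}\le b^j\left(\frac{eN}{bL}\right)^hE_0$$
partitions. Now use $b^j\le N^{h/L}\le2^h$ and $bL\ge N\log N$. For the second statement, sum over $h>L$. ∎

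Put $\varepsilon=2e^{-\ell}$. By (3), $\varepsilon E_0=o(E_i)$ whenever $i\le k$ and $i=O(\log N)$.

**Corollary 11.** *Every $t$-intersecting $\mathcal A\subseteq\mathcal P$ has a $t$-intersecting family of kernels, which are partitions of rank at most $\ell$, such that all but $\varepsilon E_0$ members of $\mathcal A$ lie above a kernel.*

*If $t=1$ and $|\mathcal A|>\ell^4E_2+\varepsilon E_0$, then $|\mathcal A\setminus\mathcal P[a]|\le\varepsilon E_0$ for some edge $a$.*

*Proof.* Apply Lemma 8 to the members without big blocks, and use Lemma 10 for the others. Suppose $t=1$ and the kernels have no common edge. As in the proof of Theorem 6, every partition above a kernel then contains one of at most $\ell^4$ pairs of distinct edges. Each such pair lies in $E_2$ members of $\mathcal P$. ∎

The next proposition turns approximate results into exact ones.

**Proposition 12.** *Let $X$ be a partition with $1\le t\le\operatorname{rk}X\le\min(k,10\log N)$. Let $\mathcal B\subseteq\mathcal P$ have size at most $\varepsilon E_0$. Suppose every member of $\mathcal B$ conflicts with at least one member of $\mathcal P[X]$. Then the set $\mathcal N$ of members of $\mathcal P[X]$ that conflict with some member of $\mathcal B$ satisfies*
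$$|\mathcal N|\ge N^{10}|\mathcal B|.$$

Let $Z$ be the union of the nonsingleton blocks of $X$, so that $|Z|\le20\log N$. We first treat a single partition with big blocks.

**Lemma 13.** *There is an absolute constant $C_1$ with the following property. If $B\in\mathcal B$ and $h=h(B)>0$, then at least $e^{-C_1h}E_0$ members of $\mathcal P[X]$ have a $\Gamma_Z$-translate that conflicts with $B$.*

*Proof.* Choose $A_0\in\mathcal P[X]$ conflicting with $B$. Let $Z'$ be the union of $Z$ and the nonsingleton blocks of $A_0\wedge B$. Let $Y$ be the restriction of $A_0$ to $Z'$. Then $X\le Y\le A_0$ and $|Z'|\le40\log N$. Since $h>L$, (3) gives $|\mathcal P[Y]|\ge e^{-h}E_0$.

Contract the blocks of $Y$, leaving $m$ points, and call the images of $Z'$ *marked*. We sample $A\in\mathcal P[Y]$ as follows.

- Choose a uniform set $R$ of $b$ of the $m$ points, called *roots*.
- Choose $(x_r)\in[0,1]^R$ with density proportional to $\sigma^{m-b}$, where $\sigma=\sum_rx_r$.
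- Independently attach each nonroot to a root, choosing $r$ with probability $x_r/\sigma$.

A rooted partition with block sizes $s_r$ has probability proportional to $\int\prod x_r^{s_r-1}dx=\prod1/s_r$. The underlying partition has $\prod s_r$ rootings, so $A$ is uniform. This is the combinatorial form of the classical expression for Stirling numbers as moments of sums of uniform variables.

Let $D$ be the union of the big blocks of $B$ if $h\le N/2$, and let $D=[N]$ otherwise. In both cases $|D|\le2h$. We impose four conditions in turn.

**(i) All marked points are roots.** This has probability at least $N^{-|Z'|}\ge e^{-h}$.

**(ii) The weights are not too small.** If $|D|\le b/4$, require $\sigma\ge b/2$. Otherwise require $x_r\ge1/2$ for all $r$. Under the uniform measure on the cube, these events have probabilities $1/2$ and $2^{-b}\ge2^{-4|D|}$, respectively. By Harris's inequality, the increasing density $\sigma^{m-b}$ does not decrease these probabilities. In both cases $\sigma\ge b/2$.

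**(iii) For each block $P\subseteq D$ of $B$, distinct images of points of $P$ have distinct roots.** Two points of $P$ in the same block of $A_0$ lie in $Z'$, so they have the same image. Thus $P$ has $s\le b$ images. Expose the nonroots among them one at a time.

If $|D|\le b/4$, each finds an unused root with probability at least $1/2$. Otherwise, when $i$ roots are already used, it does so with probability at least $(b-i)/(2b)$. In either case, the success probability for $P$ is at least $(2e)^{-s}$. Different blocks involve different nonroots, so (iii) has conditional probability at least $(2e)^{-|D|}$.

**(iv) No root receives more than $L$ nonroots from outside $D$.** Given the roots and weights, this event is independent of (iii). It fails with probability at most $b\,(2eN/(bL))^L<1/2$.

All four conditions hold with probability $e^{-O(h)}$. Consider such an $A$. By (i), its restriction to $Z'$ is $Y$. By (iii), its common edges with $B$ inside $D$ lie inside $Z'$.

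Put $V=[N]\setminus D$. If $V$ is nonempty, then $|V|\ge N/2$, and both $A$ and $B$ induce graphs of maximum degree at most $2L$ on $V$. Lemma 7 gives a permutation $\pi$ of $V\setminus Z'$ such that the common edges of $\pi A$ and $B$ inside $V$ lie inside $Z'$. If $V$ is empty, take $\pi$ to be the identity.

The graph $B$ has no edges between $D$ and $V$. Hence $\pi A\wedge B=Y\wedge B\le A_0\wedge B$, so $\pi A$ conflicts with $B$. ∎

**Proof of Proposition 12.** Let $\mathcal B_0$ consist of the members of $\mathcal B$ without big blocks, and let $\mathcal B_1=\mathcal B\setminus\mathcal B_0$.

Let $\delta$ be the largest density of $\mathcal B_0$ in a $\Gamma_Z$-orbit. Then $|\mathcal B_0|\le\min(\delta,\varepsilon)E_0$. By (3) and Lemma 10, at least half of the members of $\mathcal P[X]$ have no big block and induce exactly $X$ on $Z$. These members form a union of orbits.

If such a member $A$ shares with $B\in\mathcal B$ only edges inside $Z$, then $A\wedge B=X\wedge B$. This has rank less than $t$, because $B$ conflicts with a partition above $X$. Lemma 9 and (3) therefore give
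$$|\mathcal N|\ge\tfrac12N^{-20\log N}E_0\min(Q\delta,e^{-\ell/2})\ge2N^{10}|\mathcal B_0|.$$

Now let $\mathcal O$ be an orbit meeting $\mathcal B_1$, on which $h(B)=h$. The conflict relation between $\mathcal O$ and any orbit $\mathcal O'\subseteq\mathcal P[X]$ is biregular. Whenever it is nonempty, the density of $\mathcal N$ in $\mathcal O'$ is thus at least the density of $\mathcal B$ in $\mathcal O$. By Lemma 13,
$$|\mathcal B\cap\mathcal O|\le e^{C_1h}\frac{|\mathcal O|}{E_0}\,|\mathcal N|.$$
Summing over orbits and using Lemma 10,
$$|\mathcal B_1|\le|\mathcal N|\sum_{h>L}\left(\frac{4e^{C_1+1}}{\log N}\right)^h\le\frac{|\mathcal N|}{2N^{10}}.$$
Adding the two bounds completes the proof. ∎

## 4. Czabarka's conjecture and the Hilton–Milner theorem

**Proof of Theorem 1.** By pigeonhole, a member of $\mathcal U$ intersects every member of $\mathcal P$. So $\mathcal P[a]\cup\mathcal U$ is intersecting.

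Let $\mathcal A$ be a largest intersecting family. Then $|\mathcal A|\ge E_1>\ell^4E_2+\varepsilon E_0$. By Corollary 11, there is an edge $a$ for which $\mathcal B=\mathcal A\setminus(\mathcal P[a]\cup\mathcal U)$ has size at most $\varepsilon E_0$.

Let $B\in\mathcal B$. Its blocks have size at most $b$, and the ends of $a$ lie in different blocks. Colour each block injectively with $b$ colours, giving the ends of $a$ the same colour. Split colour classes, keeping those ends together, until there are exactly $b$ classes. The result lies in $\mathcal P[a]$ and conflicts with $B$.

Proposition 12 now gives
$$|\mathcal A|\le|\mathcal P[a]\cup\mathcal U|-N^{10}|\mathcal B|+|\mathcal B|.$$
Hence $\mathcal B$ is empty and $\mathcal A=\mathcal P[a]\cup\mathcal U$. ∎

**Proof of Theorem 2.** The conclusion is [2, Theorem 1.5] when $k=2$, and also when $b\ge3\big(m^3+\binom m2\big)$ with $m=\binom{k+1}2$. So assume $k>N^{1/7}$.

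Let $\gamma$ count the $b$-block partitions of $N-1$ points that separate a given $(k+1)$-set $K$, that is, put its points in distinct blocks. Since $b\ge k+1$, we have $\gamma>0$. By [2, Lemma 4.3], $\mathcal M$ is intersecting, has no common edge, and has size $E_1-\gamma+2$.

We need one counting observation.

> **(S)** For distinct points $x,y$, at least $\gamma/N^3$ of the $b$-block partitions join $x$ to $y$ and separate all pairs of $K$ other than $xy$.

To prove it, name the points so that $y\in K$ implies $x\in K$. Take a partition separating $K$, and move $y$ to the block of $x$. If this empties a block, detach a point other than $x$ from a block that was originally nonsingleton. Such a block exists because $k\ge2$. The original partition is determined by the result, the detached point, and the former blocks of the moved points. So the map is at most $N^3$-to-one, proving (S).

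Put $j=\lfloor N^{1/7}\rfloor$. The family $\mathcal M$ contains the stars of $j$ distinct triangles through $a$. Therefore
$$|\mathcal M|\ge jE_2-\tbinom j2E_3\ge jE_2/2>\ell^4E_2+\varepsilon E_0.$$

Let $\mathcal A$ be intersecting, with no common edge and $|\mathcal A|\ge|\mathcal M|$. By Corollary 11 there is an edge $a$ for which $\mathcal B=\mathcal A\setminus\mathcal P[a]$ is nonempty and has size at most $\varepsilon E_0$. As $\mathcal U$ is empty, Proposition 12 applies as in the previous proof. It gives
$$|\mathcal A|\le E_1-|\mathcal N|+|\mathcal B|\le E_1-(1-N^{-10})|\mathcal N|.$$
Consequently
$$|\mathcal N|<(1+N^{-3})\gamma.\tag{4}$$

Contract $a$. The members of $\mathcal P[a]$ conflicting with $B\in\mathcal B$ correspond to partitions of the graph $B/a$ into $b$ independent sets. Their number is the coefficient of $(q)_b$ in the falling-factorial expansion of the chromatic polynomial of $B/a$. If $B$ has block sizes $s_i$, this polynomial is $q^{-1}\prod_i(q)_{s_i}$.

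The same polynomial belongs to the graph obtained by gluing all nonsingleton cliques of $B$ at one vertex and adding $b-2$ isolated vertices. The glued part has $k+1$ vertices. If $B$ has two nonsingleton blocks, that part misses an edge, and (S) contradicts (4).

So every $B/a$ is a clique on a $(k+1)$-set together with isolated vertices. Suppose two different sets $K,K'$ occur. Apply (S) with $y\in K'\setminus K$ and $x\in K'\setminus\{y\}$. It gives at least $\gamma/N^3$ partitions separating $K$ but not $K'$, again contradicting (4).

Thus only one set occurs. At most two cliques avoiding $a$ contract to it. Hence $|\mathcal N|=\gamma$, $|\mathcal B|\le2$ and $|\mathcal A|\le E_1-\gamma+2$. Equality forces $\mathcal B$ to have the form $\{C_u,C_v\}$, and then $\mathcal A$ is a copy of $\mathcal M$. ∎

## 5. The structure of large $t$-intersecting families

Fix a $t$-intersecting $\mathcal A\subseteq\mathcal P$ and its kernels from Corollary 11. Let $\mathcal A^*$ consist of the members lying above a kernel.

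Call a partition $X$ of rank at most $\ell$ *popular* if $|\mathcal A^*[X]|>\ell^2E_{\operatorname{rk}X+1}$. Suppose $F$ has rank at most $\ell$ and conflicts with $X$. Every partition above $X$ that $t$-intersects $F$ contains an edge of $F$ outside $X$. There are at most $\ell^2E_{\operatorname{rk}X+1}$ such members of $\mathcal P$. This gives, in turn, the following three facts.

> **(P)** A popular partition $t$-intersects every kernel, hence every member of $\mathcal A^*$, hence every popular partition.

The next lemma is the peeling procedure of [10], in the rank form used in [2].

**Lemma 14.** *There are $t$-intersecting families $\mathcal W_j$ of partitions of rank $t+j$, for $0\le j\le\ell-t$, such that every kernel lies above a member of some $\mathcal W_j$. Every partition of rank at least $t$ lies below at most $(t+j)^{2j}$ members of $\mathcal W_j$. Moreover,*
$$|\mathcal W_j|\le\ell^{3j}(j+1)^t.\tag{5}$$

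*Proof.* Start with the kernels, and let $i$ descend from $\ell$ to $t$. At stage $i$, replace members by strictly finer partitions for as long as this can be done while keeping the family $t$-intersecting. Then remove the members of rank $i$ and call them $\mathcal W_{i-t}$.

Write $i=t+j$. Suppose $\operatorname{rk}Y\ge t$ and $Y$ lies strictly below a member of $\mathcal W_j$. Since no replacement was possible, some current member $F$ conflicts with $Y$. Every member of $\mathcal W_j[Y]$ lies above $Y\vee a$ for one of the at most $i^2$ edges $a\in F\setminus Y$. Downward induction on the rank gives $|\mathcal W_j[Y]|\le i^{2(i-\operatorname{rk}Y)}$.

Finally fix $F\in\mathcal W_j$. Every member of $\mathcal W_j$ lies above a rank-$t$ refinement of $F$. Root all blocks at their least elements. Such a refinement is specified by $j$ new roots, chosen in at most $i^j$ ways, and a root for each of its $t$ nonroots, chosen in at most $j+1$ ways each. This proves (5). ∎

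A *$c$-grid* for $A,B$ consists of $c$ blocks of $A$ and $c$ blocks of $B$ with all $c^2$ intersections nonempty. It forces $\operatorname{rk}(A\wedge B)\le\operatorname{rk}A-(c^2-c)$. When equality holds, no further splitting of blocks is possible. This gives:

> **(G)** If two $t$-intersecting partitions of rank $t+c^2-c$ have a $c$-grid, then the two sets of $c$ blocks have the same union, and all other blocks coincide.

**Lemma 15.** *For fixed $J$ and $c\ge2$ there is a constant $K$ with the following property. Suppose $j\le J$, $\mathcal V\subseteq\mathcal W_j$ and $|\mathcal V|>(c-1)^t(t+1)^K$. Then some $c$ blocks of one member of $\mathcal V$ form a $c$-grid with each of at least $|\mathcal V|/(t+1)^K$ members of $\mathcal V$.*

*Proof.* We use a known variant of Sauer's lemma (compare [3]). Let $\Omega$ be a set of words of length $n$, with at most $q$ possible letters in each position. Suppose no projection of $\Omega$ to $D$ positions contains a product of $c$-element sets. Then
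$$|\Omega|\le(c-1)^n\sum_{i<D}\binom ni2^{qi}.\tag{6}$$
Indeed, let $\Omega'$ be the set of prefixes of length $n-1$. For a $c$-set $R$ of letters, let $\Omega_R$ consist of the prefixes that extend by every letter of $R$. Then $|\Omega|\le(c-1)|\Omega'|+\sum_R|\Omega_R|$. Induction applies to $\Omega'$ with parameter $D$, and to each $\Omega_R$ with parameter $D-1$. This proves (6).

Fix $F\in\mathcal W_j$ and consider the traces $A\wedge F$ for $A\in\mathcal V$. Root blocks at their least elements. Each trace has at most $j$ more roots than $F$, and by Lemma 14 it arises from at most $(t+j)^{2j}$ members. Hence there is a set $\Omega$ of at least $|\mathcal V|/(t+1)^{O(1)}$ distinct traces with the same roots.

Encode each trace by the word assigning to every nonroot its root. The words have length $n\le t+J$, with at most $q=J+1$ possible letters per position. At most $2J$ letters occur in the positions having more than one possibility.

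A *pattern* specifies the letters in $c^2$ positions. There are at most $P=(nq)^{c^2}$ patterns. Delete every word containing a pattern that occurs in fewer than $|\Omega|/(2P)$ words of $\Omega$. At least half the words remain.

For large $K$, the remaining words violate (6) with $D=c^24^J$. By pigeonhole, their projection to some $c^2$ positions contains $R^{c^2}$ for a single $c$-set $R$. Choose remaining words $x,y$ such that $(x_i,y_i)$ runs through $R\times R$ on these positions.

The roots in $R$ lie in one block of $F$. They therefore lie in distinct blocks of every partition whose trace is in $\Omega$. Take $A\in\mathcal V$ with trace $x$. Its $c$ blocks meeting $R$ form a grid with every member whose trace in $\Omega$ has the same pattern as $y$ on the chosen positions. There are at least $|\Omega|/(2P)$ such members. ∎

**Proof of Theorem 3.** Call a family of partitions *negligible* if only $o(M)$ members of $\mathcal A^*$ lie above its members. We have $|\mathcal A\setminus\mathcal A^*|=o(M)$. For bounded $c$, (3) gives
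$$|\mathcal F_c|=(1+o(1))S(t+c^2,c)E_{t+c^2-c},\qquad\text{so}\qquad c^tE_{t+c^2-c}=O(M).\tag{7}$$

*Step 1: discarding layers.* Choose $J=J(C)$ such that $(j+1)^t\le N^{j/4}$ for all $j>J$. By (3) and (5), $\bigcup_{j>J}\mathcal W_j$ is negligible.

For $j\le J$, let $c$ be the largest integer with $c^2-c\le j$. No two members of $\mathcal W_j$ have a $(c+1)$-grid, so Lemma 15 gives $|\mathcal W_j|\le c^t(t+1)^{O(1)}$. By (3) and (7), $\mathcal W_j$ is negligible unless $j=c^2-c$. In that case its unpopular members are negligible.

It remains to consider the boundedly many families $\mathcal V_c$ of popular members of $\mathcal W_{c^2-c}$. Note that $|\mathcal V_1|\le1$.

If $t\le\sqrt{\log N}$, then (5) shows that every $\mathcal V_c$ with $c\ge2$ is negligible. If $t>\sqrt{\log N}$, then (7) shows that $\mathcal V_c$ is negligible whenever $|\mathcal V_c|<c^t/t$. If these tests discard every $c\ge2$, then all but $o(M)$ members of $\mathcal A$ lie in one $t$-star, and we are done.

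Otherwise $t>\sqrt{\log N}$. Let $c\ge2$ be largest with $|\mathcal V_c|\ge c^t/t$.

*Step 2: finding $W$.* By Lemma 15 and (G), there is a partition $Y$ of rank $t+c^2-1$ with a block $W$ having the following property. The set $\mathcal X$ of members of $\mathcal V_c$ obtained from $Y$ by splitting $W$ into $c$ blocks satisfies
$$|\mathcal X|\ge c^t/t^{O(1)}.$$
Since $|\mathcal X|\le c^{|W|}$, we have $t-O(\log t)\le|W|\le t+c^2$. The other nonsingleton blocks of $Y$ therefore contain $O(\log t)$ points.

*Step 3: everything outside $\mathcal X$ is negligible.* Let $B\in\mathcal V_s$ with $1\le s\le c$. By (P), $B$ $t$-intersects every member of $\mathcal X$. Thus $\operatorname{rk}(B\wedge Y)\ge t$, and $B$ induces at most $c^2$ blocks on $W$.

Call an induced block *long* if it has at least $K'\log t$ points, where $K'$ is a large constant. Let $u\ge1$ be the number of long blocks. In a uniform $c$-colouring of $W$, some long block misses a colour with probability at most
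$$c^3(1-1/c)^{K'\log t}<|\mathcal X|/c^{|W|}.$$
So some $A\in\mathcal X$ cuts every long block into $c$ pieces. Hence
$$t\le\operatorname{rk}(A\wedge B)\le t+s^2-s-u(c-1).$$
Either $u<s$, or $u=s=c$. In the latter case (G) gives $B\in\mathcal X$.

If $u<s$, there are at most $(s-1)^t\,t^{O(\log t)}$ possibilities for $B\wedge Y$, because only $O(\log t)$ of its nonisolated points lie outside the long blocks. By Lemma 14, each possibility arises from $t^{O(1)}$ partitions $B$. There are thus $o(s^t)$ such $B$, and they are negligible by (7).

We conclude that all but $o(M)$ members of $\mathcal A$ lie above a member of $\mathcal X$. Since $|\mathcal X|\le S(|W|,c)$,
$$|\mathcal A|\le|\mathcal X|E_{t+c^2-c}+o(M)\le(1+o(1))M.$$

Suppose $|\mathcal A|\ge(1-o(1))M$. The inequality $S(n-1,c)\le S(n,c)/c$ forces $|W|=t+c^2$. So $W$ is the only nonsingleton block of $Y$, and all but $o(M)$ members lie in $\mathcal F_c(W)$. ∎

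The proof shows slightly more. If $|\mathcal A|\ge M$, then one of the following holds.

- **(A)** Some partition of rank $t$ is popular.
- **(B)** For some bounded $c\ge2$ with $|\mathcal F_c|=(1-o(1))M$, and some $W$ of size $t+c^2$, a proportion $1-o(1)$ of the $c$-block partitions of $W$ are popular.

## 6. The exact threshold

**Lemma 16.** *Let $1\le t\le k$ and $b\ge k-t+2$. If $B\in\mathcal P$ conflicts with a partition $X$ of rank at most $k$, then it conflicts with a member of $\mathcal P[X]$.*

*Proof.* Detach points from nonsingleton blocks one at a time, obtaining $B=B_0>B_1>\dots>B_k$. Each step lowers the rank of the meet with any fixed partition by zero or one. So $j+\operatorname{rk}(B_j\wedge X)$ increases in steps of zero or one, from a value below $t$ to $k$. Choose $j$ where it equals $t-1$. By submodularity,
$$\operatorname{rk}(B_j\vee X)-\operatorname{rk}X\le(k-j)-(t-1-j)\le b-1.$$

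Each block of $B_j\vee X$ therefore contains at most $b$ blocks of $X$. Give these blocks distinct colours from a set of $b$ colours. Then split colour classes, without splitting blocks of $X$, until there are exactly $b$ classes. The resulting $A\in\mathcal P[X]$ satisfies $A\wedge B_j=X\wedge B_j$. Hence $\operatorname{rk}(A\wedge B)\le j+\operatorname{rk}(X\wedge B_j)=t-1$. ∎

**Proof of Theorem 4.** The hypotheses give $b\ge N/3$ and $t+2\le10\log N$. Let $\mathcal A$ be a largest family, so that (A) or (B) holds. For bounded $c\ge3$, (3), (7) and $t\le6\log_2b$ give
$$|\mathcal F_c|/|\mathcal F_2|=O\big((c/2)^tb^{-(c^2-c-2)}\big)=o(1).$$
Thus $c=2$ in case (B).

In case (A), let $T$ be the popular partition of rank $t$. By (P), $\mathcal A^*$ is contained in $\mathcal K:=\mathcal P[T]$.

In case (B), call a two-block partition of $W$ a *split*. Suppose a partition $B$ induces at least three blocks on $W$, and its restriction is not of the form $Y_{xy}$. Then the restriction has at least five blocks, or four blocks including a nonsingleton, or three blocks including two nonsingletons. In each case, at least a quarter of the splits cut it into at least five pieces, and so conflict with $B$.

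By (P), every member of $\mathcal A^*$ therefore lies in $\mathcal F_2(W)$ or restricts to some $Y_{xy}$. Disjoint pairs $xy,x'y'$ give conflicting partitions $Y_{xy},Y_{x'y'}$. So the pairs $xy$ with $Y_{xy}$ popular pairwise meet. If there are at most $t+2$ such pairs, then (1) and (3) give
$$|\mathcal A|\le|\mathcal H|-(1-o(1))E_{t+1}+(t+4)^2\ell^2E_{t+2}+\varepsilon E_0<|\mathcal H|,$$
a contradiction.

There are thus at least $t+3\ge4$ such pairs, and they must be all the pairs through one point $w\in W$. If $w\notin\{x,y\}$, then $Y_{xy}$ conflicts with some $Y_{wz}$. By (P), $\mathcal A^*$ is contained in the corresponding family $\mathcal K:=\mathcal H$.

In both cases, $\mathcal K$ is a union of at most $2^{t+3}+t+3\le N^7$ stars $\mathcal P[X]$ with $t\le\operatorname{rk}X\le t+2$. Every member of $\mathcal P\setminus\mathcal K$ conflicts with one of these centres $X$. This is immediate in case (A), and was shown above in case (B).

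Put $\mathcal B=\mathcal A\setminus\mathcal K$, so that $|\mathcal B|\le\varepsilon E_0$. At least $|\mathcal B|/N^7$ of its members conflict with the same centre. Lemma 16 and Proposition 12 give $|\mathcal K\setminus\mathcal A|\ge N^3|\mathcal B|$. Since $|\mathcal A|\ge|\mathcal K|$, we conclude that $\mathcal A=\mathcal K$. ∎

**Proof of Corollary 5.** Suppose $2\le b\le d+1$. A clique on $k+1$ points meets every member of $\mathcal P$ in rank at least $k+1-b\ge t$. Some such clique lies outside any given $t$-star, so the star is not even maximal. The condition $|\mathcal H|\le E_t$ is also necessary.

Conversely, suppose $b\ge d+2$ and $|\mathcal H|\le E_t$. Since $N-t\le2b$, (1) and (3) give
$$2^tE_{t+2}\le|\mathcal H|\le E_t\le4b^4E_{t+2}.$$
Hence $t\le6\log_2b$, and Theorem 4 applies. As $\mathcal H$ has no common edge, both criteria follow.

If $t\le2\log_2k-5$ and $b\ge k-t+2$, then for large $k$
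$$\frac{|\mathcal H|}{E_t}\le\frac{t+3}b+\frac{2^{t+3}}{b^2}<1.$$
This gives $b_0(k,t)=k-t+2$.

In general, for $b\ge d+2$, (3) shows that $E_{t+1}/E_t$ and $E_{t+2}/E_{t+1}$ are both $\Theta(d/b^2)$. Put $y=2^{t/2}d/b^2$. By (1), the ratio $|\mathcal H|/E_t$ is $\Omega(y^2)$ and $O(y+y^2)$. It is therefore below 1 when $y$ is less than a small constant, and above 1 when $y$ exceeds a large constant. This proves the last assertion. ∎

Finally we settle the case $d=1$.

**Proposition 17.** *For all $t\ge1$, $k=t+1$ and $b\ge2$, the maximum size of a $t$-intersecting family in $\mathcal P$ is $\max\{\binom{b+1}2,\,2t+3\}$.*

*Proof.* A $t$-star has size $\binom{b+1}2$. The value $2t+3$ is attained by the splits given by the edges of a trivalent tree with $t+3$ leaves [2, Corollary 6.2].

Suppose the family lies in no $t$-star. Take distinct members $A,B$, and put $T=A\wedge B$ and $Y=A\vee B$. These have ranks $t$ and $t+2$. Some member $C$ does not lie above $T$. Any such $C$ meets $A$ and $B$ in distinct partitions of rank $t$, whose join is $C$. Hence $C\le Y$. If a member $D\ge T$ were not below $Y$, then $D\wedge Y=T$, and $D$ would conflict with $C$.

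So every member is obtained by splitting one block of $Y$ in two. Two splits of the same block cut it into at most three pieces. For a block of size $s\ge2$, the sides avoiding a fixed point thus form a laminar family of nonempty subsets of an $(s-1)$-set. There are at most $2s-3$ of them. Summing over the nonsingleton blocks of $Y$ gives at most $2(t+2)-1=2t+3$. ∎
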